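\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The Optimal Approximation Factor for the Volume of Tropical Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the volume of a tropical polytope can be approximated in polynomial time. Consider full dimensional tropical polytopes generated by vectors in $\{0,\dots,W\}^m$, where $W$ has $m^{a+o(1)}$ binary digits. Unless P$=$NP, the best factor is $W^{m/2}m^{(1-a+o(1))m/2}$ for $0\le a<1/2$, and $W^{m/2-m^{1/2+o(1)}}$ for $a>1/2$. For every $W$, including $W=1$, an algorithm that ignores the generators is optimal to first order in the exponent. This strengthens a theorem of Gaubert and MacCaig. For counting integer points, with rational generators in $[0,W]^m$, the best factor of a randomised algorithm is $(W+1)^{m/2-m^{1/2+o(1)}}$ unless NP$\,\subseteq\,$BPP. The hardness proofs encode monotone circuits in tropical polytopes, and the algorithms solve mean payoff games.
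\end{abstract}
\maketitle

\section{Introduction}

A tropical polytope is the set of min-plus linear combinations of finitely many vectors. These sets are the basic objects of tropical convexity \cite{DS04}, and they are closely related to scheduling with and/or constraints \cite{MSS04} and to mean payoff games \cite{AGG12}. Each is a finite union of classical polytopes, and so has a Euclidean volume.

The volume of a classical convex polytope can be approximated arbitrarily well in randomised polynomial time \cite{DFK91}. Gaubert and MacCaig \cite{GM19} proved that the tropical case is different. Unless P$=$NP, neither the volume nor the number of integer points of the tropical polytope $\tconv(A)$ generated by the columns of an $m\times n$ matrix $A$ can be approximated within a factor $2^{\poly(m,n)}$. Later work includes estimates by sampling \cite{BYM23} and another notion of volume \cite{LS20}, but we know of no stronger inapproximability theorem.

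The reduction of \cite{GM19} thickens a polytope by a very small ball and reads its tropical rank off the volume. After clearing denominators the entries are bounded by an exponentially large integer $W$, and one unit of rank accounts for a factor of about $W$. Known hardness results for triangular submatrices \cite{CLN13} give a difference of $m^{1-\eps}$ in the rank, but not one linear in $m$, and the method says nothing when $W$ is small. On the other hand, a full dimensional tropical polytope with generators in $\{0,\dots,W\}^m$ has volume between $1/(m-1)!$ and $mW^{m-1}$. Returning the geometric mean of these numbers achieves the \emph{trivial factor} $(m!\,W^{m-1})^{1/2}$.

We show that the exponent $1/2$ cannot be lowered for any $W$, and we determine by how much the trivial factor can be improved. Throughout, logarithms are binary, $W$ is a positive integer and $w=\lfloor\log W\rfloor+1$ is its number of digits. Approximation factors are only required to hold for large $m$. In hardness statements, $W=W(m)$ is any function computable in time $\poly(m)$.

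\begin{thm}\label{thm:hard}
Let $0<\eps<1/2$. Unless P$=$NP, no polynomial time algorithm approximates the volume of full dimensional polytopes $\tconv(A)$, with $A\in\{0,\dots,W\}^{m\times n}$ and $n\le m^2$, within the factor
\[
\alpha=\begin{cases}
\big(W m^{1-\eps}/w\big)^{m/2}&\text{if } w\le m^{1/2-\eps},\\
W^{m/2-m^{1/2+\eps}}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:alg}
There is a deterministic polynomial time algorithm which approximates the volume of full dimensional polytopes $\tconv(A)$, with $A\in\{0,\dots,W\}^{m\times n}$, within the factor
\[
\alpha=\begin{cases}
\big(W m(\log m)^2/w\big)^{m/2}&\text{if } w\le \sqrt m\,(\log m)^2,\\
W^{m/2-\sqrt m/7}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:count}
Consider the number of integer points of $\tconv(A)$, where $A$ has $m$ rows and rational entries in $[0,W]$.
\begin{enumerate}
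\item For every $\eps>0$, it is NP-hard to approximate within $(W+1)^{m/2-m^{1/2+\eps}}$, even if $2A$ is integer, $n\le m^2$ and $\tconv(A)$ is full dimensional.
\item It can be approximated within $(W+1)^{m/2-\sqrt m/6}$ in randomised polynomial time, and deterministically if $W\ge m^5$.
\end{enumerate}
\end{thm}

Taking $W=2^{m^c}$ for large constants $c$ recovers the two theorems of \cite{GM19} quoted above. Taking $W=1$ shows that the volume of a tropical polytope with $0/1$ generators is NP-hard to approximate within $(m!)^{1/2-\eps}$, so the difficulty does not come from large coefficients. The hardness results also apply to randomised algorithms unless NP$\,\subseteq\,$BPP.

The running times in Theorems \ref{thm:alg} and \ref{thm:count}(2) use the recent result that mean payoff games can be solved in polynomial time, which is so far available in preprint form \cite{Com26}. Without it, the algorithms run in polynomial time with an oracle in NP$\,\cap\,$co-NP. That is enough to show that the factors of Theorem \ref{thm:alg} are not NP-hard to achieve unless NP$=$co-NP. The hardness results do not use it.

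Our main construction starts from a monotone circuit in which each input is attached to a subset, called a block, of a finite set $X$. The role played in \cite{GM19} by the tropical rank is taken by the \emph{freedom} of this \emph{block circuit}: the largest number of elements of $X$ that lie outside all the blocks of an accepted set of inputs. Precise definitions are in Section \ref{sec:circuits}.

\begin{thm}\label{thm:bounds}
Consider a block circuit with $G$ nodes, at most $K$ inputs and freedom $k$, in which each element of $X$ lies in at most $D$ blocks, where $D\ge1$. Let $m=|X|+2G+1$. Given $W$, one can construct in polynomial time a matrix $A_0$ with $m$ rows and entries in $\{0,1,W\}$ such that
\[
\frac{W^{m-1}}{16\,(m^2W)^{m-1-k}}\le\Vol(\tconv(A_0))\le\frac{(DK)^m}{(m-1)!}\,(m^2W)^{k+2G}.
\]
\end{thm}

We apply these bounds to circuits which are small compared with $X$, and whose freedom is either very small or very close to $m$. The product of $m-k$ in the second case and of $k$ in the first can be made as small as $m^{1+o(1)}$. This is the origin of the term $\sqrt m$.

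Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:circuits} constructs the circuits. Theorem \ref{thm:bounds} and its analogue for integer points are proved in Section \ref{sec:bounds}. We deduce the hardness results in Section \ref{sec:hard} and give the algorithms in Section \ref{sec:alg}. Section \ref{sec:remarks} lists what remains open.

\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Tropical polytopes}
For $A=(a_{ij})\in\R^{m\times n}$ with columns $A_j$, let $P=\tconv(A)$ be the set of vectors $\min_j(t_j+A_j)$ with $t\in\R^n$, the minimum being taken entrywise. We also view $P$ in $\TP^{m-1}=\R^m/\R(1,\dots,1)$, which we identify with $\R^{m-1}$ by setting one coordinate to zero. The volume $\Vol(P)$ and the number of integer points $N(P)$ do not depend on the coordinate chosen. An algorithm has \emph{factor} $\alpha$ if its output lies between $\alpha^{-1}$ and $\alpha$ times the true value.

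A column $c$ \emph{covers} the coordinate $i$ of $x\in\R^m$ if
\begin{equation}\label{eq:cover}
x_i-c_i\ge x_l-c_l\qquad\text{for all } l.
\end{equation}
We have $x\in P$ if and only if every coordinate of $x$ is covered by some column \cite{DS04}. Indeed, for the least $t$ with $t+c\ge x$, equality holds exactly at the coordinates covered by $c$.

An inequality $x_i\le x_l+b$ that holds for all columns holds on $P$. So if the entries of $A$ lie in $[0,W]$, then $P$ lies in the Hilbert ball $\|x\|_H:=\max_ix_i-\min_ix_i\le W$, which has volume $mW^{m-1}$.

Call $x$ \emph{generic} if $x_i-x_l\notin\Z$ for all $i\ne l$. The generic points of $\TP^{m-1}$ form open simplices of volume $1/(m-1)!$, called \emph{alcoves}. Each alcove contains a point whose coordinates have fractional parts $0,\frac1m,\dots,\frac{m-1}m$ in some order. If $A$ is integer then, by \eqref{eq:cover}, each alcove is contained in $P$ or disjoint from it. Hence, if $A\in\{0,\dots,W\}^{m\times n}$ and $P$ is full dimensional,
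\begin{equation}\label{eq:trivial}
1/(m-1)!\le\Vol(P)\le mW^{m-1}.
\end{equation}

\subsection{Mean payoff games}
This subsection is only used in Section \ref{sec:alg}. A \emph{min-max system} is a finite set of inequalities of the form $x_i\ge\min_{j\in J}\max_{l\in L_j}(x_l+b_{jl})$, with integer constants $b_{jl}$. Its solution set is closed under entrywise minimum, addition of a constant, and rounding down.

Deciding whether a min-max system has a solution reduces in polynomial time to solving a mean payoff game \cite{MSS04,AGG12}. The latter problem is in NP$\,\cap\,$co-NP \cite{ZP96}. The following theorem is due to OpenAI; we quote it from the self-contained account of Comin.

\begin{thm}[{see \cite[Theorem 1]{Com26}}]\label{thm:mpg}
The values of a mean payoff game with integer weights can be computed in deterministic polynomial time.
\end{thm}

\begin{thm}[\cite{GG04}]\label{thm:eigen}
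Let $T:\R^m\to\R^m$ be order preserving and commute with the addition of constants. Draw an arc $i\to l$ if $T_i(te_l)\to\infty$ as $t\to\infty$. If this digraph is strongly connected, then $y=T(y)+r$ for some $y\in\R^m$ and $r\in\R$.
\end{thm}

\subsection{Expanders and extractors}
We need two results of Guruswami, Umans and Vadhan. Let $E$ be an irreducible polynomial of degree $d$ over $\F_q$, and let $h,r$ be positive integers. For $f\in\F_q[Y]$ of degree less than $d$ and $y\in\F_q$, put
\[
\Gamma_y(f)=\big(f(y),\ (f^h\bmod E)(y),\ \dots,\ (f^{h^{r-1}}\bmod E)(y)\big)\in\F_q^r.
\]

\begin{thm}[{\cite[Theorem 3.3]{GUV09}}]\label{thm:expander}
If $F$ is a set of at most $h^r$ such polynomials, there are at least $(q-(d-1)(h-1)r)|F|$ distinct pairs $(y,\Gamma_y(f))$ with $y\in\F_q$ and $f\in F$.
\end{thm}

We take $q$ and $h$ to be powers of two. Then $\Gamma_y$ is additive, as observed in \cite{Che10}, and $E$ can be found in polynomial time \cite{Sho90}.

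\begin{thm}[{\cite[Theorem 1.5]{GUV09}}]\label{thm:extractor}
Fix $\beta>0$. For all positive integers $\kappa\le u$ and $b\le(1-\beta)\kappa$, and all $0<\delta<1/2$, there is a polynomial time computable map $\Ext:\{0,1\}^u\times\{1,\dots,D\}\to\{0,1\}^b$, with $D\le(u/\delta)^{O_\beta(1)}$, having the following property. If $v$ is uniform on a set of at least $2^\kappa$ strings and $s$ is uniform and independent of $v$, then $\Ext(v,s)$ is within total variation distance $\delta$ of uniform.
\end{thm}

\section{Block circuits}\label{sec:circuits}

A \emph{circuit} is a finite sequence of \emph{nodes}, each an \emph{input} or a \emph{gate}, with a distinguished output node $o$. Each gate has a nonempty list of \emph{rules}, a rule being a set of earlier nodes. Given a set $Z$ of inputs, an input is \emph{true} if it lies in $Z$, and a gate is true if it has a rule all of whose nodes are true. The set $Z$ is \emph{accepted} if $o$ is true. In particular, the set of all inputs is accepted. The \emph{size} of a circuit is the number of nodes plus the number of rules, and its \emph{weight} is the least cardinality of an accepted set.

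A \emph{block circuit} is a circuit together with a nonempty set $X=\{1,\dots,M\}$ and a block $B_\lambda\subseteq X$ for each input $\lambda$. Write $B(Z)=\bigcup_{\lambda\in Z}B_\lambda$. The \emph{freedom} is
\[
k=\max\{|X\setminus B(Z)|: Z\text{ is accepted}\}.
\]

\subsection{A gap for the weight}
The weight is known to be hard to approximate within almost polynomial factors \cite{ABMP01,DiS04}. We need a larger gap, and prove it directly. The idea of encoding a witness by its neighbourhood in an expander is due to Umans \cite{Uma99}, see also \cite{TUZ07}, where the circuits need not be built from monotone gates. To decode with monotone gates we prune a list of partial solutions, in the spirit of \cite{Mah82}, and represent its members by fingerprints. Hashing inside monotone circuits is also used in \cite{Mar13}.

\begin{prop}\label{prop:weight}
Fix $\eta>0$. From a 3-CNF formula $\varphi$ one can construct in polynomial time a circuit with $I\ge2$ inputs, whose weight is at most $I^\eta$ if $\varphi$ is satisfiable and at least $I^{1-\eta}$ otherwise.
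\end{prop}

\begin{proof}
Take one coordinate for each variable and each pair of clauses containing that variable. To each satisfying assignment of the $t$th clause associate the binary vector which records the assigned values in the coordinates involving this clause, and is zero elsewhere. Let $U_t$ be the set of these vectors. After padding with zero coordinates and with sets $\{0\}$, we have $U_1,\dots,U_d\subseteq\F_2^d$, with $|U_t|\le8$ and $d$ larger than any prescribed constant, such that
\[
\varphi\text{ is satisfiable}\iff 0\in U_1+\dots+U_d.
\]
We view the elements of $\F_2^d$ as polynomials of degree less than $d$.

Let $r$ be a large constant. Choose powers of two $h$ and $q$ with $d^r\le h<2d^r$ and $dhr\le q<2dhr$, and put $L=h^r$. Let $\mathbb K$ be the smallest field of characteristic two with more than $d(9dL)^2$ elements. The inputs are the triples $(t,y,\sigma)\in\{1,\dots,d\}\times\F_q\times\F_q^r$. We have $I=\Theta(d^{(r+1)^2+1})$, $dq=\Theta(d^{r+2})$ and $L=\Theta(d^{r^2})$. So, for $r$ and then $d$ large enough,
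\[
dq\le I^\eta\qquad\text{and}\qquad I^{1-\eta}\le L\le I.
\]

Given a set $Z$ of inputs, define the following sets for all $\xi\in\mathbb K$, $y\in\F_q$ and $1\le t\le d$, starting from $R_0^{\xi,y}=\{(0,0)\}\subseteq\mathbb K\times\F_q^r$:
\begin{align*}
\tilde R_t^{\xi,y}&=R_{t-1}^{\xi,y}+\{(u(\xi),\Gamma_y(u)):u\in U_t\},\\
H_t^\xi&=\{a\in\mathbb K:\ \forall y\ \exists\sigma\quad (a,\sigma)\in\tilde R_t^{\xi,y}\text{ and }(t,y,\sigma)\in Z\},\\
R_t^{\xi,y}&=\{(a,\sigma)\in\tilde R_t^{\xi,y}:a\in H_t^\xi\}.
\end{align*}
The circuit accepts if $0\in H_d^\xi$ for every $\xi$. Membership in these sets is computed by polynomially many conjunctions, disjunctions and constants. The constant true is a gate with an empty rule. We replace the constant false by the conjunction of all inputs, which changes nothing when $|Z|<I$.

Suppose that $u_1+\dots+u_d=0$ with $u_t\in U_t$. Put $f_t=u_1+\dots+u_t$, and let $Z$ consist of the $dq$ triples $(t,y,\Gamma_y(f_t))$. By additivity and induction on $t$, we have $f_t(\xi)\in H_t^\xi$ and $(f_t(\xi),\Gamma_y(f_t))\in R_t^{\xi,y}$. Hence $Z$ is accepted.

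Conversely, suppose that $Z$ is accepted and $|Z|<L$. Let
\[
F_t=\{f\in\F_2^d:(t,y,\Gamma_y(f))\in Z\text{ for all }y\}.
\]
Since $q-(d-1)(h-1)r\ge1$, Theorem \ref{thm:expander} gives $|F_t|<L$. Put $S_0=\{0\}$, $\tilde S_t=S_{t-1}+U_t$ and $S_t=\tilde S_t\cap F_t$. The set $\Omega=\{0\}\cup\bigcup_t\tilde S_t$ has at most $9dL$ elements, and two of them agree at fewer than $d$ points of $\mathbb K$. So there is a $\xi$ for which $f\mapsto f(\xi)$ is injective on $\Omega$.

For this $\xi$ we claim that, for all $y$, the set $R_t^{\xi,y}$ is the image of $S_t$ under $f\mapsto(f(\xi),\Gamma_y(f))$. This holds for $t=0$. If it holds for $t-1$, then $\tilde R_t^{\xi,y}$ is the image of $\tilde S_t$. By injectivity, a first coordinate $a$ comes from at most one $f\in\tilde S_t$, the same for all $y$. Hence $H_t^\xi=\{f(\xi):f\in S_t\}$, and the claim for $t$ follows. Finally, $0\in H_d^\xi$ and injectivity give $0\in S_d\subseteq U_1+\dots+U_d$. So $\varphi$ is satisfiable.
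\end{proof}

\subsection{A gap for the freedom}
We now compose the circuit with itself, as in \cite{ABMP01}, so that its size becomes close to its number of inputs. The blocks come from an extractor.

\begin{prop}\label{prop:freedom}
Fix $0<\beta\le1/4$. There is a polynomial $\pi$ with the following property. Given a 3-CNF formula $\varphi$ and integers $m\ge\pi(|\varphi|)$ and $1\le K\le\sqrt m$, one can construct in time $\poly(m)$ a block circuit with $G$ nodes, at most $K$ inputs and size at most $Km^\beta$, such that $m=|X|+2G+1$, each element lies in at most $m^\beta$ blocks, and
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $m-1-k\le3m^{1+\beta}/K$;
\item otherwise, $k+2G\le3Km^\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta>0$ be small in terms of $\beta$, and let $C$ be the circuit of Proposition \ref{prop:weight}. Choose $\pi$ so that $m$ is large and $C$ has size at most $m^\eta$. Let $C_0$ be a single input, and obtain $C_j$ from $C$ by replacing each input with the output of a separate copy of $C_{j-1}$. Then $C_j$ has $I^j$ inputs and size at most $m^\eta I^j$, and its weight is the $j$th power of the weight of $C$.

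We use $C_j$ with $I^j\le K<I^{j+1}$. Its size is at most $Km^\eta$. Its weight is at most $m^\eta$ if $\varphi$ is satisfiable, and at least $I^jm^{-\eta}\ge Km^{-2\eta}$ otherwise.

Put $M=m-1-2G$ and identify $X$ with a subset of $\{0,1\}^u$, where $u=\lceil\log m\rceil$. Apply Theorem \ref{thm:extractor} with $2K\le2^b<4K$, $\kappa=\lceil b/(1-\beta)\rceil$ and $\delta=m^{-3\eta}$. For small $\eta$ and large $m$,
\[
m^\eta D\le m^\beta\qquad\text{and}\qquad 2^\kappa\le2(4K)^{1/(1-\beta)}\le Km^\beta.
\]
For $\lambda\in\{0,1\}^b$ let $B_\lambda=\{v\in X:\Ext(v,s)=\lambda\text{ for some }s\}$. Each $v$ lies in at most $D$ of these sets, so at least $K$ of the strings $\lambda$ satisfy $|B_\lambda|\le mD/K$. Name the inputs of $C_j$ by distinct such strings.

If $\varphi$ is satisfiable, some accepted $Z$ has $|B(Z)|\le m^\eta\cdot mD/K\le m^{1+\beta}/K$. As $G\le Km^\beta\le m^{1+\beta}/K$, this gives (1). Otherwise, every accepted $Z$ has density at least $m^{-2\eta}/4>\delta$ in $\{0,1\}^b$. Since $\Ext(v,s)\notin Z$ for all $v\in X\setminus B(Z)$ and all $s$, we get $|X\setminus B(Z)|<2^\kappa$. This gives (2).
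\end{proof}

\section{Bounding the volume of the polytope of a block circuit}\label{sec:bounds}

\subsection{The polytope}
Fix a block circuit as in Theorem \ref{thm:bounds}, and let $\theta\in\{0,\frac12\}$. We define a matrix $A_\theta$ and put $P_\theta=\tconv(A_\theta)$. The value $\theta=0$ is used for the volume, and $\theta=\frac12$ for integer points.

The $m$ coordinates are a reference coordinate $z$, the elements of $X$, and two coordinates $g$ and $g'$ for each node $g$. We call $g'$ the \emph{twin} of $g$. Given a coordinate $i$, the \emph{owner}, and a set $S$ of nodes and elements of $X$, the \emph{premises}, let $c(i\mid S)$ be the column with entries
\[
\begin{array}{ll}
0&\text{at $i$, at the premises in $X$, and at the twins of the nodes in $S$,}\\
\theta&\text{at $z$ and at the nodes in $S$,}\\
W&\text{elsewhere.}
\end{array}
\]
The columns of $A_\theta$ are:
\begin{itemize}
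\item[(a)] $c(g\mid R)$ for each gate $g$ and each rule $R$ of $g$, and $c(\lambda\mid B_\lambda)$ for each input $\lambda$;
\item[(b)] $c(g'\mid\{g\})$ for each node $g$;
\item[(c)] $c(v\mid\{o\})$ for each $v\in X$;
\item[(d)] $c(v\mid\{u\in B_\lambda:u<v\})$ for each input $\lambda$ and each $v\in B_\lambda$;
\item[(e)] the column $c^*$ with entries $0$ at $z$, $1-\theta$ at $o$, and $W$ elsewhere.
\end{itemize}

We normalise points by $x_z=0$, and think of $x_i$ as the time at which $i$ happens. A node must wait for the members of one of its rules, or for its block, and the output must happen before time $1$. An element of $X$ must wait either for the output or for its predecessors in a block. The twins prevent a node from being covered by a column of which it is only a premise.

Every column, and hence every point of $P_\theta$, satisfies
\begin{equation}\label{eq:valid}
-\theta\le x_l-x_z\le W\quad\text{for all }l,\qquad x_g\le x_{g'}+\theta\quad\text{for all nodes }g.
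\end{equation}

\subsection{Upper bound}

\begin{prop}\label{prop:sound}
Let $x$ be a generic point of $P_0$ or an integer point of $P_{1/2}$, with $x_z=0$. Then $x\in[0,W]^m$ and $x_o<1-\theta$, and $x_v\le x_o$ for all but at most $k$ elements $v\in X$.
\end{prop}

\begin{proof}
In both cases \eqref{eq:valid} gives $x\in[0,W]^m$ and
\[
x_l>-\theta\quad(l\ne z),\qquad x_g\le x_{g'},\qquad x_g-\theta<x_{g'}.
\]
Moreover $x_o\ne1-\theta$. If a column $c(i\mid S)$ covered $z$, we would have $-\theta\ge x_i$. So $z$ is covered by $c^*$, whence $x_o<1-\theta$.

Let $g$ be a node with $x_g\le x_o$, and let $c$ be a column covering $g$. Taking $l=z$ in \eqref{eq:cover} gives $c_g\le x_g+c_z<1-\theta+c_z$. This excludes $c=c^*$, and for the other columns it gives $c_g<1\le W$. So $g$ is the owner or a premise of $c$. If it were a premise, taking $l=g'$ would give $x_g-\theta\ge x_{g'}$, which is false. Hence $c=c(g\mid S)$ is of type (a). By \eqref{eq:cover}, we have $x_v\le x_g$ for all $v\in S\cap X$, and $x_h\le x_{h'}\le x_g$ for all nodes $h\in S$.

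Let $Z$ be the set of inputs $\lambda$ with $x_\lambda\le x_o$. By induction along the circuit, every node $g$ with $x_g\le x_o$ is true for $Z$. So $Z$ is accepted. Since $x_v\le x_o$ for all $v\in B(Z)$, the result follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:bounds}]
Let $x\in P_0$ be generic, with $x_z=0$. Choose a set $X_0\subseteq X$ of $M-k$ elements $v$ with $x_v\le x_o<1$. A column $c$ covering $v\in X_0$ has $c_v\le x_v<1$, so $c_v=0$. It is not of type (c), because $x_v<x_{o'}$. So it is some $c(\lambda\mid B_\lambda)$ or is of type (d). In either case there is a block $B_{\lambda(v)}$ containing $v$ such that $c_u=0$, and therefore $x_u\le x_v$, for all $u\in B_{\lambda(v)}$ with $u<v$. Thus $x$ is increasing on each fibre of the map $v\mapsto\lambda(v)$.

There are at most $m^kD^m$ choices of $X_0$ and of this map. Fix one, with fibres of sizes $n_\lambda$, and put $p=k+2G$. The coordinates in $X_0$ lie in $[0,1]$ and the other $p$ coordinates lie in $[0,W]$. So the corresponding points have volume at most
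\[
\frac{W^p}{\prod_\lambda n_\lambda!}\le\frac{W^pK^m}{(m-1-p)!}\le\frac{(mW)^pK^m}{(m-1)!},
\]
where we used $\sum_\lambda n_\lambda=m-1-p$ and the multinomial theorem. Summing over the choices gives the bound.
\end{proof}

\subsection{Lower bound}
Fix an accepted set $Z$ with $|X\setminus B(Z)|=k$. The \emph{early list} consists of the elements of $B(Z)$ in increasing order, followed by the pairs $g,g'$ for the true nodes, in the order of the circuit. The \emph{late list} consists of the pairs $g,g'$ for the false nodes, in the same order. The $k$ elements of $X\setminus B(Z)$ are \emph{free}.

\begin{prop}\label{prop:complete}
Let $x\in[0,W]^m$ satisfy $x_z=0$ and $x_o\le\frac12$. Suppose that $x$ is nondecreasing along each list, that early coordinates are at most the free and late ones, and that free coordinates are at most the late ones. Then $x\in P_\theta$.
\end{prop}

\begin{proof}
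The column $c^*$ covers $z$. As $x\in[0,W]^m$, the column $c(i\mid S)$ covers $i$ whenever $x_i$ is at least the value of $x$ at each premise and at each twin of a premise. For $v\in B(Z)$ use type (d) with $\lambda\in Z$. For free $v$ use type (c), noting that $o$ and $o'$ are early. For twins use type (b). For a true node use a column of type (a) whose premises are early; one exists by the definition of truth. For a false node use any column of type (a) that it owns.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:bounds}]
Let the early coordinates increase in $[0,\frac1m]$ and the late ones in $[W-\frac1m,W]$, and let the free ones range over $[\frac1m,W-\frac1m]$. These points lie in $P_\theta$. The two lists have total length $p=m-1-k$, and $m\ge4$, so
\[
\Vol(P_\theta)\ge\frac{m^{-p}}{p!}\,W^k\Big(1-\frac2m\Big)^m\ge\frac{W^{m-1}}{16\,(m^2W)^p}.\qedhere
\]
\end{proof}

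In particular, both $P_0$ and $P_{1/2}$ are always full dimensional.

\subsection{Integer points}

\begin{thm}\label{thm:countbounds}
We have $(W+1)^k\le N(P_{1/2})\le m^k(W+1)^{k+2G}$.
\end{thm}

\begin{proof}
For the lower bound, apply Proposition \ref{prop:complete} with the early coordinates equal to $0$, the late ones equal to $W$, and the free ones arbitrary in $\{0,\dots,W\}$. For the upper bound, Proposition \ref{prop:sound} shows that an integer point with $x_z=0$ lies in $\{0,\dots,W\}^m$ and vanishes on all but at most $k$ elements of $X$.
\end{proof}

\section{Hardness results}\label{sec:hard}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Put $\beta=\eps/4$. Given $\varphi$, take $m\ge\pi(|\varphi|)$ large and of polynomial size, and compute $W=W(m)$. Apply Proposition \ref{prop:freedom}, with $K$ as specified below, and then Theorem \ref{thm:bounds} with $D=m^\beta$. The matrix $A_0$ has $O(m^{1+\beta})\le m^2$ columns. We show that the volumes for satisfiable and unsatisfiable $\varphi$ are separated by explicit bounds whose ratio is much larger than $\alpha^2$. An algorithm with factor $\alpha$ then decides satisfiability.

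Suppose first that $w\le m^{1/2-\eps}$. Choose $K$ with $wm^{2\beta}\le K\le2wm^{2\beta}$, so that $K\le\sqrt m$. The bounds in both parts of Proposition \ref{prop:freedom} are at most $3m^{1+\beta}/K\le3m^{1-\beta}/w$. Since $\log(m^2W)\le3w\log m$, the corresponding powers of $m^2W$ are $2^{o(m)}$, and so is $W$. Hence
\[
\Vol(P_0)\ge W^m2^{-o(m)}\ \text{ if $\varphi$ is satisfiable},\qquad
\Vol(P_0)\le(6wm^{3\beta-1})^m\ \text{ otherwise}.
\]
The ratio is at least $(Wm^{1-3\beta}/(7w))^m=\alpha^2(m^\beta/7)^m$.

Suppose now that $w>m^{1/2-\eps}$, and choose $K=\lfloor\sqrt m\rfloor$. The bounds in Proposition \ref{prop:freedom} are at most $6m^{1/2+\beta}$. Since $W\ge2$ we have $m^2W\le W^{3\log m}$. Also $(DK)^m\le(m-1)!$. Hence
\[
\Vol(P_0)\ge W^{m-m^{1/2+2\beta}}\ \text{ if $\varphi$ is satisfiable},\qquad
\Vol(P_0)\le W^{m^{1/2+2\beta}}\ \text{ otherwise}.
\]
This suffices because $2\beta<\eps$.
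\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(1)]
We may assume that $\eps<1/2$. Use the same reduction with $K=\lfloor\sqrt m\rfloor$ and the matrix $A_{1/2}$. As $m\le(W+1)^{\log m}$, Theorem \ref{thm:countbounds} gives $N(P_{1/2})\ge(W+1)^{m-m^{1/2+2\beta}}$ if $\varphi$ is satisfiable, and $1\le N(P_{1/2})\le(W+1)^{m^{1/2+2\beta}}$ otherwise.
\end{proof}

\section{Approximation algorithms}\label{sec:alg}

Each algorithm finds an interval containing the quantity sought. If the ratio of its endpoints is $\gamma$, a rounded geometric mean has factor at most $2\sqrt\gamma$. Throughout this section $m$ is large.

\subsection{Counting solutions of min-max systems}
For a set $Q\subseteq\Z^m$ closed under the addition of integer constants, let $N(Q)$ be the size of its image in $\TP^{m-1}$.

\begin{prop}\label{prop:blocks}
Let $Q\subseteq\Z^m$ be the set of integer solutions of a given min-max system, and let $S\ge2$ be a given integer with $\|x\|_H<S$ on $Q$. Then $N(Q)$ can be approximated within $S^{m/2-\sqrt m/6}$ in polynomial time, by a deterministic algorithm if $S\ge m^5$ and by a randomised one otherwise.
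\end{prop}

\begin{proof}
By Theorem \ref{thm:mpg} we can test whether $Q$ is empty, so assume that it is not. Put $J=\{0,\dots,S-1\}$, so that $1\le N(Q)\le|Q\cap J^m|\le S^m$. Let $b=\lfloor\sqrt m\rfloor$, and fix $b$ disjoint sets of $b$ coordinates each. For each such set $I$, let $Q_I\subseteq\Z^I$ be the projection of $Q$, and let $p_I=|Q_I\cap J^I|/S^b$. Then
\begin{equation}\label{eq:product}
\max_I\,p_IS^{b-1}\le N(Q)\le S^m\prod_Ip_I.
\end{equation}

Suppose that $S<m^5$. Membership in $Q_I$ amounts to the solvability of a min-max system. So by sampling we can, with high probability, estimate every $p_I$ within $1/(4S)$. If some estimate is at least $1/(2S)$, then $N(Q)\ge S^{b-2}/4$. Otherwise $N(Q)\le S^{m-b}$. In both cases $\gamma\le4S^{m-b+2}$, which suffices.

Suppose that $S\ge m^5$, and put $\rho=\lceil\sqrt S\rceil$. Call $I$ \emph{wide} if there is $u\in\Z^I$ with $u-\rho e_i\in Q_I$ for all $i\in I$. This is the solvability of a min-max system in $u$ and $b$ copies of $x$, so it can be tested. If $I$ is wide then, for every $t\in\{0,\dots,\rho\}^I$, the set $Q_I$ contains
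\[
\min_{i\in I}\big((u-\rho e_i)+(\rho-t_i)\big)=u-t.
\]
Hence $N(Q)\ge\rho^{b-1}\ge S^{(b-1)/2}$.

If $I$ is not wide, every $u\in Q_I$ has an index $i$ with $u-\rho e_i\notin Q_I$. Now $Q_I$ meets each line in direction $e_i$ in an interval of integer points, because $\min(u,(u-se_i)+(s-s'))=u-s'e_i$ for $0\le s'\le s$. So each such line carries at most $\rho$ points $u\in Q_I$ with $u-\rho e_i\notin Q_I$. Therefore $p_I\le b\rho/S\le S^{-3/8}$. If no set is wide, \eqref{eq:product} gives $N(Q)\le S^{m-3b/8}$.

In both cases $\gamma\le S^{m-3b/8}$, which suffices because $3/16>1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(2)]
By \eqref{eq:cover}, an integer vector $x$ lies in $\tconv(A)$ if and only if $x_i\ge\min_j\max_{l\ne i}(x_l+\lceil a_{ij}-a_{lj}\rceil)$ for all $i$. Apply Proposition \ref{prop:blocks} with $S=W+1$.
\end{proof}

\subsection{Approximating the volume}
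Let $A\in\{0,\dots,W\}^{m\times n}$, with $P=\tconv(A)$ full dimensional. For a positive integer $\ell$, let $Q_\ell$ be the set of integer solutions of
\[
x_i\ge\min_j\max_{l\ne i}\big(x_l+\ell(a_{ij}-a_{lj})+1\big),\qquad 1\le i\le m.
\]
If $x\in Q_\ell$, then $x/\ell+[0,1/\ell]^m\subseteq P$ by \eqref{eq:cover}. So $\|x\|_H\le\ell W$ on $Q_\ell$, and
\begin{equation}\label{eq:cubes}
\Vol(P)\ge N(Q_\ell)\,\ell^{-(m-1)}.
\end{equation}
Each alcove in $P$ contains a point $x/m$ with $x\in\Z^m$. As this point is generic, the inequalities \eqref{eq:cover} with $l\ne i$ are strict, so $x\in Q_m$. Therefore
\begin{equation}\label{eq:alcoves}
\Vol(P)\le N(Q_m)/(m-1)!.
\end{equation}

The next proof uses the operator by which Akian, Gaubert, Qi and Saadi \cite{AGQS23} compute the inner radius of $P$.

\begin{prop}\label{prop:thin}
If $Q_\ell$ is empty, then $\Vol(P)\le2^m(W+1)^m(2m/W)^{\ell-1}$.
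\end{prop}

\begin{proof}
Let $T_i(x)=\min_j\max_{l\ne i}(x_l+a_{ij}-a_{lj})$. Theorem \ref{thm:eigen} gives $y$ and $r$ with $y=T(y)+r$. We have $r<1/\ell$, since otherwise $\lfloor\ell y\rfloor\in Q_\ell$.

Let $x\in P$ be generic. For each $i$, take a column $j$ covering $i$. By the definition of $T$ there is an index $\sigma(i)\ne i$ such that, with $b_i=a_{ij}-a_{\sigma(i)j}\in\Z$,
\[
y_i-y_{\sigma(i)}-r\le b_i<x_i-x_{\sigma(i)}.
\]
Sum these inequalities around a cycle of the map $\sigma$, of length $s$ say. We get $-sr\le\sum b_i\le-1$, so $s>\ell$. Moreover $u=x-y$ satisfies $u_{\sigma(i)}<u_i+r<u_i+1$, so the values of $u$ on the cycle are within $m$ of each other.

Thus, for almost every $x\in P$, some $\ell$ coordinates of $x-y$ are within $m$ of each other. The points of $[0,W+1]^m$ with this property have measure at most $2^m(W+1)^{m-\ell+1}(2m)^{\ell-1}$. This bounds $\Vol(P)$, because for $x\in P$ the scalars $t$ with $x+t\in[0,W+1]^m$ form an interval of length at least one.
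\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $w\le(\log m)^2$, the interval \eqref{eq:trivial} suffices.

Suppose that $(\log m)^2<w\le\sqrt m(\log m)^2$. Put $\ell=\lceil4m\lceil\log m\rceil/w\rceil$ and test whether $Q_\ell$ is empty. If it is not, \eqref{eq:trivial} and \eqref{eq:cubes} give $\gamma\le m(\ell W)^{m-1}$, where $\ell\le5m(\log m)/w$. If it is, we apply Proposition \ref{prop:thin}. Here $(W+1)^m\le2W^m$, $2m/W\le2^{-w/2}$ and $\ell-1\ge3m(\log m)/w$, so
\[
\Vol(P)\le2^{m+1}W^mm^{-3m/2}\le W^m/m^m.
\]
With \eqref{eq:trivial} this gives $\gamma\le W^m$. In both cases $4\gamma\le\alpha^2$.

Suppose finally that $w>\sqrt m(\log m)^2$. By \eqref{eq:cubes} and \eqref{eq:alcoves}, the number $N(Q_m)$ determines $\Vol(P)$ within a factor $m^m/m!\le e^m$. Proposition \ref{prop:blocks}, with $S=mW+1\ge m^5$, then gives a deterministic algorithm with factor $e^m(2mW)^{m/2-\sqrt m/6}$. Since $e^m(2m)^{m/2}=W^{O(\sqrt m/\log m)}$, this is at most $W^{m/2-\sqrt m/7}$.
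\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The best factor for the volume changes form when the entries have about $\sqrt m$ digits. For $w=m^{1/2+o(1)}$ our results only place it within a factor $2^{m^{1+o(1)}}$ of $W^{m/2}$. A sharper answer would need control of the terms $m^\eps$ in Theorem \ref{thm:hard}.

\begin{question}
For $W=2^m$, can the volume be approximated in polynomial time within $W^{m/2-f(m)\sqrt m}$ for some $f(m)\to\infty$? How fast can $f$ grow?
\end{question}

Theorem \ref{thm:count}(1) uses half-integer generators, whereas the hard counting instances of \cite{GM19} are integer. We cannot use $A_0$ instead, because Proposition \ref{prop:sound} fails on the lower dimensional cells of $P_0$ where $x_g=x_{g'}$.

\begin{question}
Does Theorem \ref{thm:count}(1) hold for integer matrices?
\end{question}

\end{document}
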